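\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[A short proof of large deviations for RWRE]{A short proof of precise large deviations for random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Buraczewski and Dyszewski on the exact annealed probability of slowdown for one-dimensional random walk in an iid environment. A single argument covers the ballistic and the sub-ballistic regime, needs a weaker moment assumption and identifies the constant. We also show that the original ballistic statement requires a correction at the right end of its range, and we find the sharp condition there.
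\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random walk in random environment}
This article concerns the probability that a transient walk in a random medium is much slower than usual. Its exact asymptotics were found by Buraczewski and Dyszewski~\cite{BD}, and our purpose is to give a short proof of their results. The model goes back to Solomon~\cite{Sol} and is surveyed in~\cite{Zei}.

Let $\omega=(\omega_i)_{i\in\Z}$ be iid random variables with values in $(0,1)$. Under the quenched law $\P_\omega$, the walk $X=(X_n)_{n\ge0}$ is the Markov chain with $X_0=0$ and
$$
\P_\omega(X_{n+1}=i+1\mid X_n=i)=\omega_i=1-\P_\omega(X_{n+1}=i-1\mid X_n=i).
$$
Averaging over $\omega$ gives the annealed law $\P$. Put $A_i=(1-\omega_i)/\omega_i$, $A=A_0$ and $\lambda(s)=\E A^s$. Our standing assumption is that, for some $\alpha>0$,
\begin{equation}\label{eq:H}
\E A^\alpha=1,\qquad \E[A^\alpha\log^+A]<\infty,\qquad \text{$\log A$ has a nonarithmetic law.}
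\end{equation}
By strict convexity, $\lambda(s)<1$ for $0<s<\alpha$ and $\rho:=\E[A^\alpha\log A]>0$. By \cite{Sol}, almost surely $X_n\to\infty$ and $X_n/n\to v$, where
$$
v=\frac{1-\E A}{1+\E A}\quad\text{if }\alpha>1,\qquad v=0\quad\text{if }\alpha\le1.
$$
We write $a\ll b$ for $a/b\to0$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{The ballistic regime}
For $\alpha>1$ the slowdown probability was first described on the logarithmic scale.

\begin{lem}[Dembo, Peres, Zeitouni \cite{DPZ}]\label{lem:DPZ}
If $\alpha>1$ and $A$ is bounded, then $\P(X_n/n\in G)=n^{1-\alpha+o(1)}$ for every nonempty open $G\subset(0,v)$ with $\sup G<v$.
\end{lem}

The main result of \cite{BD} is the following refinement.

\begin{thm}\label{thm:main1}
Let \eqref{eq:H} hold with $\alpha>1$. Take $M>2$, $c_n\to\infty$ and $b_n\gg\log n$, and put
$$
\Gamma_n=\begin{cases}
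\big(n^{1/\alpha}(\log n)^M,\ vn-b_n\big)&\text{if }\alpha\le2,\\
\big(c_nn^{1/2}\log n,\ vn-b_n\big)&\text{if }\alpha>2.
\end{cases}
$$
There is a constant $\CC(\alpha)>0$, depending only on the law of $A$, such that
\begin{equation}\label{eq:main1}
\lim_{n\to\infty}\sup_{x\in\Gamma_n}\bigg|\frac{\P(X_n-vn<-x)}{(vn-x)x^{-\alpha}}-\CC(\alpha)\bigg|=0.
\end{equation}
In particular, $\P(X_n<(v-\eps)n)\sim\CC(\alpha)(v-\eps)\eps^{-\alpha}n^{1-\alpha}$ for $0<\eps<v$.
\end{thm}

This differs from \cite[Theorem 1.2]{BD} in two respects. First, we do not need a moment of order $\alpha+\delta$. Second, the statement in \cite{BD} asks only that $b_n\to\infty$. The proof there uses $b_n\gg\log n$, when it replaces $vn-x+D\log n$ by $vn-x$, and this condition is in fact necessary.

\begin{prop}\label{prop:sharp}
Let \eqref{eq:H} hold with $\alpha>1$, and let $\E A^{\alpha+\delta}<\infty$ for some $\delta>0$. Suppose that the intervals $\Gamma_n$ are nonempty and that $b_n\to\infty$, but $\liminf b_n/\log n<\infty$. Then \eqref{eq:main1} is false.
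\end{prop}

Thus Theorem~\ref{thm:main1} covers every case in which the original statement is true.

The proof in \cite{BD} works with a branching process associated with $X$. It locates the generations in which a family is most likely to become large, splits the population into three parts accordingly, and cuts these into dependent blocks of logarithmic length. The tails and joint tails of the blocks are then combined by the method of \cite{BDMZ}. Its inputs include the tail of the population in one regeneration cycle. This tail is due to Kesten, Kozlov and Spitzer~\cite{KKS} for $\alpha\le2$, and its extension to larger $\alpha$ is sketched in \cite{BD}.

We keep the branching process, but need no localisation and no blocks. By monotonicity, the population lies between two iid sums of deterministic length, outside an event of negligible probability. We also give a short proof of the cycle tail, valid for all $\alpha>0$. Apart from textbook facts on independent random variables, we quote only the branching description of hitting times and the Kesten--Goldie theorem. The sources of the ideas are listed in Section~\ref{sec:approach}.

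\subsection{The sub-ballistic regime}
For $\alpha\le1$, too, the logarithmic asymptotics came first.

\begin{lem}[Fribergh, Gantert, Popov \cite{FGP}]\label{lem:FGP}
If $\alpha\le1$ and $\E A^{-\delta}<\infty$ for some $\delta>0$, then $\P(X_n<n^\beta)=n^{\beta-\alpha+o(1)}$ for $0<\beta<\alpha$.
\end{lem}

The precise form is \cite[Theorem 1.4]{BD}, which we again obtain without a moment of order $\alpha+\delta$.

\begin{thm}\label{thm:main2}
Let \eqref{eq:H} hold with $\alpha\le1$. Take $M>2\alpha$ and $c_n\to\infty$, and put $\Gamma_n=(c_n\log n,\ n^\alpha(\log n)^{-M})$. There is a constant $\CC(\alpha)>0$ such that
$$
\lim_{n\to\infty}\sup_{x\in\Gamma_n}\bigg|\frac{\P(X_n<x)}{xn^{-\alpha}}-\CC(\alpha)\bigg|=0.
$$
\end{thm}

\subsection{The structure of the paper}
Section~\ref{sec:bp} reduces both theorems to one statement about the branching process, Theorem~\ref{thm:W}. Section~\ref{sec:approach} explains our approach to it, and Sections~\ref{sec:prel}--\ref{sec:cycle} contain the proof. Proposition~\ref{prop:sharp} is proved in Section~\ref{sec:sharp}. Neither that section nor Lemmas~\ref{lem:DPZ} and~\ref{lem:FGP} are used in the proofs of the theorems.

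\section{Branching process in random environment with immigration}\label{sec:bp}

\subsection{The associated branching process}
Given $\omega$, let $\xi^k_i$, $i,k\ge0$, be independent with $\P_\omega(\xi_i^k=l)=\omega_k(1-\omega_k)^l$ for $l\ge0$, so that $\E_\omega\xi^k_i=A_k$. Put
$$
Z_0=0,\qquad Z_{k+1}=\sum_{i=0}^{Z_k}\xi^k_i .
$$
Generation $k$ consists of individuals $1,\dots,Z_k$, numbered in the order of their parents. It is joined by an immigrant with number $0$, and individual $i$ has $\xi_i^k$ children. Under $\P$ the rows $(\omega_k,\xi^k_0,\xi^k_1,\dots)$ are iid. Hence $Z$ is a Markov chain with respect to the filtration $(\F_k)$, where $\F_k$ is generated by rows $0,\dots,k-1$.

Let $W_m$ be the total number of descendants, in all generations, of the immigrants who arrive at times $0,\dots,m-1$. The immigrants themselves are not counted. Note that $W_m$ is nondecreasing in $m$. For the hitting time $T_m=\inf\{n:X_n=m\}$ we have the classical identity \cite{KKS}
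\begin{equation}\label{eq:TW}
T_m\stackrel{d}{=}m+2W_m\qquad\text{under }\P,\quad m\ge1.
\end{equation}
Indeed, $T_m-m$ is twice the number of left steps before $T_m$. For $i<m$, the number of steps $i\to i+1$ before $T_m$ equals the number of steps $i+1\to i$ plus $\ind{i\ge0}$. Each step $i\to i+1$ is preceded by an independent geometric number of steps $i\to i-1$. So the numbers of left steps from $m-1,m-2,\dots$ are the generation sizes of the above process, with immigration stopped after $m$ arrivals.

Put $d=\E A/(1-\E A)$ if $\alpha>1$ and $d=0$ otherwise, and let
$$
\psi(t)=\min\bigg\{\frac{t^\alpha}{(\log t)^{2\alpha}},\ \frac{t^2}{\log t}\bigg\}.
$$
The next result contains \cite[Theorem 2.1]{BD}.

\begin{thm}\label{thm:W}
Assume \eqref{eq:H}. There is a constant $\CC_1>0$ such that, if $t\to\infty$ and the integer $m$ satisfies $\log t\ll m\ll\psi(t)$, then
$$
\P(W_m-dm>t)\sim\CC_1\,mt^{-\alpha}.
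$$
\end{thm}

We first deduce the main results from it, with
$$
\CC(\alpha)=(2v)^\alpha\CC_1\quad\text{if }\alpha>1,\qquad \CC(\alpha)=2^\alpha\CC_1\quad\text{if }\alpha\le1.
$$
The reduction follows \cite{DPZ,BD}.

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
It suffices to prove convergence along an arbitrary sequence $x=x_n\in\Gamma_n$. Put $u=vn-x$ if $\alpha>1$ and $u=x$ if $\alpha\le1$. Let $m=\lceil u\rceil$. Then $u\gg\log n$, and the event in question is $\{X_n<m\}$.

\medskip
{\sc Step 1. Backtracking.}
The function $f(i)=\sum_{j\ge i}A_{m+1}\cdots A_j$, $i\ge m$, is harmonic for the quenched walk at every $i>m$. Also $f(m)\ge1$, the empty product being $1$. By optional stopping, the walk started at $m+k$ ever visits $m$ with quenched probability at most $\min\{1,f(m+k)\}$. With $s=\min\{\alpha,1\}/2$, the mean of this bound is at most $\E f(m+k)^s\le\sum_{j\ge k}\lambda(s)^j$. Taking $k=\lceil C\log n\rceil$ with $C$ large, we get
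\begin{equation}\label{eq:back}
\P(T_m>n)\le\P(X_n<m)\le\P(T_{m+k}>n)+o(n^{-\alpha}).
\end{equation}

{\sc Step 2. Hitting times.}
Let $r$ be $m$ or $m+k$, so that $r=u+O(\log n)\sim u$. By \eqref{eq:TW},
$$
\P(T_r>n)=\P(W_r-dr>t),\qquad t=\tfrac12\big(n-(1+2d)r\big).
$$
If $\alpha>1$, then $1+2d=1/v$, so $t\sim x/(2v)$. The lower bound on $x$ gives $\psi(t)\ge cn(\log n)^{\alpha(M-2)}$ for $\alpha\le2$, and $\psi(t)\ge cn\log n$ for $\alpha>2$. If $\alpha\le1$, then $t\sim n/2$ and $\psi(t)\ge cn^\alpha(\log n)^{-2\alpha}$. In all cases $\log t\le\log n\ll r\ll\psi(t)$. By Theorem~\ref{thm:W}, both bounds in \eqref{eq:back} are asymptotic to $\CC_1ut^{-\alpha}$, as required.
\end{proof}

\subsection{The perpetuity of the environment}
The environment will enter through the variables
$$
R_k=1+A_k+A_kA_{k+1}+\cdots=1+A_kR_{k+1}.
$$
They are identically distributed, and $R_k$ is independent of $\F_k$.

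\begin{lem}[Kesten \cite{Kes}, Goldie {\cite[Theorem 4.1]{Gol}}]\label{lem:KG}
Under \eqref{eq:H}, $R_0$ is finite a.s.\ and
$$
\lim_{t\to\infty}t^\alpha\P(R_0>t)=\CC_2:=\frac{\E[R_0^\alpha-(R_0-1)^\alpha]}{\alpha\rho}\in(0,\infty).
$$
\end{lem}

In particular, $t^\alpha\P(R_0>t)$ is bounded on $(0,\infty)$. Let $U\ge0$ be $\F_k$-measurable with $\E U^\alpha<\infty$. Conditioning on $U$ and using dominated convergence, as in Breiman's lemma~\cite{Bre}, we obtain
\begin{equation}\label{eq:Breiman}
\sup_{t>0}t^\alpha\P(UR_k>t)\le C\,\E U^\alpha,\qquad \lim_{t\to\infty}t^\alpha\P(UR_k>t)=\CC_2\,\E U^\alpha .
\end{equation}
The constant in Theorem~\ref{thm:W} will turn out to be
\begin{equation}\label{eq:C1}
\CC_1=\alpha\,\Gamma(1+\alpha)\,\rho\,\CC_2^2,
\end{equation}
where $\Gamma$ is Euler's function. For $\alpha<2$, the corresponding constant in the stable limit law of $T_m$ was identified in \cite{ESZ,ESTZ}.

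\section{The approach}\label{sec:approach}

Let $0=\nu_0<\nu_1<\nu_2<\cdots$ be the successive zeros of $Z$, and write $\nu=\nu_1$. They are finite by Lemma~\ref{lem:drift} below. At a zero of $Z$ all earlier families are extinct, so
$$
W_{\nu_j}=\sum_{k<\nu_j}Z_k .
$$
By the strong Markov property, $(\nu_j,W_{\nu_j})_{j\ge0}$ has iid increments. The proof rests on two observations.

The first is that the random number of cycles before time $m$ causes no difficulty. If $\nu_{j_-}\le m\le\nu_{j_+}$, then $W_{\nu_{j_-}}\le W_m\le W_{\nu_{j_+}}$. In the range of Theorem~\ref{thm:W} there are deterministic $j_\pm$ for which this fails with probability $o(t^{-\alpha})$, and which are still so close that the two bounds have the same asymptotics. The dependence between the length of a cycle and its population plays no role.

The second concerns the tail of $W_\nu$. Put
$$
D_k=Z_{k+1}-A_kZ_k .
$$
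This error is of order $\sqrt{Z_k}$. Its moment of order $\alpha$ is therefore controlled by the moment of $Z_k$ of order $\alpha/2$, which decays geometrically within a cycle. As a result $W_\nu$ is well approximated by $\ind{\nu>N}Z_NR_N$ for a large \emph{deterministic} $N$, and \eqref{eq:Breiman} applies.

Several ingredients come from earlier work. The cycles, the exponential tail of $\nu$, the telescoping identity in Section~\ref{sec:cycle} and the union bound that follows it go back to \cite{KKS}; see also \cite[Lemma 4.2]{BD}. In \cite{KKS} the process is cut at its first passage above a high level, and cutting at a fixed time spares us the analysis of that passage. The use of cycles for Theorem~\ref{thm:W} appears as a heuristic in \cite[Section 3]{BD}, where it is set aside because of the fluctuations of the $\nu_j$. Mikosch and Wintenberger~\cite{MW} combine cycles with large deviations of iid sums for stationary regularly varying Markov chains. Bounds like \eqref{eq:onestep} are used by Basrak and Kevei~\cite{BK}.

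\section{Preliminaries}\label{sec:prel}

The first lemma is proved by a standard Foster--Lyapunov argument.

\begin{lem}\label{lem:drift}
We have $\E Z_k^\alpha<\infty$ for every $k$. Moreover, there is $\gamma<1$ such that
$$
\P(\nu>k)\le\gamma^k,\qquad \E\big[|D_k|^\alpha;\,\nu>k\big]\le C\gamma^k,\qquad k\ge0.
$$
\end{lem}

\begin{proof}
Let $p=\max\{\alpha,2\}$. For centred iid variables $\zeta_i$, the Marcinkiewicz--Zygmund inequality \cite{Pet} gives $\|\zeta_1+\dots+\zeta_z\|_p\le C_p\sqrt z\,\|\zeta_1\|_p$. Since $\P_\omega(\xi^k_i\ge u)\le e^{-\omega_ku}$, the quenched $L^p$ norm of $\xi^k_i$ is at most $C/\omega_k=C(1+A_k)$. Given $Z_k=z$, the variable
$$
D_k=\xi^k_0+\sum_{i=1}^z(\xi^k_i-A_k)
$$
therefore has quenched $L^p$ norm at most $C(1+A_k)\sqrt{1+z}$. Using $\alpha\le p$ and averaging over $\omega_k$, we get
\begin{equation}\label{eq:onestep}
\E\big[|D_k|^\alpha\,\big|\,\F_k\big]\le C(1+Z_k)^{\alpha/2}.
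\end{equation}
By induction, $\E Z_k^\alpha<\infty$.

Write $\P^z$, $\E^z$ for the annealed chain started from $Z_0=z$. By \eqref{eq:onestep}, $\E^z|Z_1/z-A_0|^\alpha\to0$ as $z\to\infty$. Hence
$$
z^{-\alpha/2}\,\E^zZ_1^{\alpha/2}\to\lambda(\alpha/2)<1 .
$$
Let $V(z)=z^{\alpha/2}+K$ with $K\ge1$, and consider the ratio
$$
\frac{\E^z[V(Z_1);\,Z_1\ne0]}{V(z)}=\frac{\E^zZ_1^{\alpha/2}+K-K\,\P^z(Z_1=0)}{z^{\alpha/2}+K},\qquad z\ge0.
$$
It is less than $1$ outside a finite set of $z$ that does not depend on $K$. Since $\P^z(Z_1=0)=\E\omega_0^{z+1}>0$, we can fix $K$ so large that it is less than $1$ on this set too. The ratio tends to $\lambda(\alpha/2)$ as $z\to\infty$, so its supremum $\gamma$ is less than $1$. The Markov property now gives $\E[V(Z_k);\,\nu>k]\le K\gamma^k$. Both bounds follow, by $V\ge K$ and \eqref{eq:onestep}.
\end{proof}

The second lemma is a form of the classical theorem of A.\,V.~Nagaev and S.\,V.~Nagaev \cite{AN,SN}. We include the usual truncation proof, which in our range treats all $\alpha$ at once.

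\begin{lem}\label{lem:iid}
Let $\eta_1,\eta_2,\ldots\ge0$ be iid with $\P(\eta_1>t)\sim Lt^{-\alpha}$, where $L>0$. Put $\mu=\E\eta_1$ if $\alpha>1$ and $\mu=0$ otherwise. If $t\to\infty$ and $1\le j\ll\psi(t)$, then
$$
\P(\eta_1+\dots+\eta_j-j\mu>t)\sim Ljt^{-\alpha}.
$$
\end{lem}

\begin{proof}
Let $y=t/\log t$. The assumption $j\ll\psi(t)$ gives
$$
jy^{-\alpha}\to0,\qquad (jy^{-\alpha})^2\ll jt^{-\alpha},\qquad j\ll ty .
$$
So the probability that at least two of $\eta_1,\dots,\eta_j$ exceed $y$ is $o(jt^{-\alpha})$. Put $G=\sum_{i\le j}\eta_i\ind{\eta_i\le y}-j\mu$. Integrating the tail of $\eta_1$ and using $y\log y\le t$, we find for every $\alpha>0$
$$
|\E G|\le Cjy^{1-\alpha}\log y\ll t,\qquad \operatorname{Var}G\le Cj(1+y^{2-\alpha}\log y)\ll ty .
$$
By Bennett's inequality \cite{Ben}, a sum $S$ of independent centred variables bounded in modulus by $y$ satisfies $\P(|S|>u)\le2\,(e\operatorname{Var}S/(uy))^{u/y}$. Hence, for fixed $\eps\in(0,1/2)$,
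$$
\P(|G-\E G|>\eps t)\le2\,\big(o(1)\big)^{\eps\log t}=o(t^{-\alpha}).
$$
Outside these two exceptional events we have, for large $t$,
$$
\Big|\eta_1+\dots+\eta_j-j\mu-\max_{i\le j}\eta_i\Big|\le|G|+y\le2\eps t .
$$
Finally, $\P(\max_{i\le j}\eta_i>(1\pm2\eps)t)\sim(1\pm2\eps)^{-\alpha}Ljt^{-\alpha}$, because $jt^{-\alpha}\to0$. Let $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:W}}\label{sec:W}

The remaining ingredient is the tail of one cycle, which we establish in Section~\ref{sec:cycle}.

\begin{prop}\label{prop:cycle}
There is a constant $\CC_1\in(0,\infty)$ such that
$$
\P(W_\nu>t)\sim\CC_1\,\E\nu\;t^{-\alpha},\qquad t\to\infty.
$$
Its value is given by \eqref{eq:C1}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:W}]
We will apply Lemma~\ref{lem:iid} to $\eta_j=W_{\nu_j}-W_{\nu_{j-1}}$. The centring constant is $\mu=d\,\E\nu$. Indeed, for $\alpha>1$ the mean $\mu=\E W_\nu$ is finite, and $Z_0=Z_\nu=0$ gives
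$$
\mu=\sum_{k\ge0}\E[Z_{k+1};\,\nu>k]=\E A\sum_{k\ge0}\E[Z_k+1;\,\nu>k]=\E A\,(\mu+\E\nu).
$$

Since $\log t\ll m\ll t^2/\log t$, we can choose $h$ with
$$
\sqrt{m\log t}\ll h\ll\min\{m,t\}.
$$
Put $j_\pm=\lfloor(m\pm h)/\E\nu\rfloor$. By Lemma~\ref{lem:drift}, $\nu$ has an exponential moment. Bernstein's inequality \cite{Pet} then gives $\P(|\nu_j-j\E\nu|\ge u)\le2e^{-cu^2/j}$ for $0\le u\le j$. Taking $u=h/2$, we see that $\nu_{j_-}\le m\le\nu_{j_+}$ outside an event of probability at most $4e^{-ch^2/m}=o(t^{-\alpha})$. As $W$ is nondecreasing,
$$
\P(W_{\nu_{j_-}}>dm+t)-o(t^{-\alpha})\le\P(W_m>dm+t)\le\P(W_{\nu_{j_+}}>dm+t)+o(t^{-\alpha}).
$$
Now $h\ll m$ gives $j_\pm\sim m/\E\nu$, and $h\ll t$ gives $dm+t=j_\pm\mu+(1+o(1))t$. By Lemma~\ref{lem:iid} and Proposition~\ref{prop:cycle}, both bounds are asymptotic to $\CC_1mt^{-\alpha}$.
\end{proof}

\section{Proof of Proposition \ref{prop:cycle}}\label{sec:cycle}

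Put $a_N=\E[Z_N^\alpha;\,\nu>N]$, which is finite by Lemma~\ref{lem:drift}.

\medskip
{\sc Step 1. Cutting the cycle at time $N$.}
Since $A_kR_{k+1}=R_k-1$, we have
$$
D_kR_{k+1}=Z_{k+1}R_{k+1}-Z_kR_k+Z_k .
$$
Fix $N\ge2$, sum over $N\le k<\nu$ and use $Z_\nu=0$. This gives
$$
W_\nu=\ind{\nu>N}Z_NR_N+\Delta_N,\qquad
\Delta_N=\sum_{k<N}\ind{\nu>k}Z_k+\sum_{k\ge N}\ind{\nu>k}D_kR_{k+1}.
$$
The first sum in $\Delta_N$ has a finite moment of order $\alpha$, so its tail is $o(t^{-\alpha})$. In the second sum, $\ind{\nu>k}D_k$ is $\F_{k+1}$-measurable. Since $\sum_{k\ge2}k^{-2}<1$, we obtain from \eqref{eq:Breiman} and Lemma~\ref{lem:drift}
\begin{equation}\label{eq:union}
\begin{split}
\P\Big(\sum_{k\ge N}\ind{\nu>k}|D_k|R_{k+1}>t\Big)
&\le\sum_{k\ge N}\P\big(\ind{\nu>k}|D_k|R_{k+1}>t/k^2\big)\\
&\le Ct^{-\alpha}\sum_{k\ge N}k^{2\alpha}\gamma^k .
\end{split}
\end{equation}
Hence $e_N:=\limsup_{t\to\infty}t^\alpha\P(|\Delta_N|>t)$ is finite and tends to $0$ as $N\to\infty$.

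\medskip
{\sc Step 2. Existence of the limit.}
Let $L^-$ and $L^+$ be the lower and upper limits of $t^\alpha\P(W_\nu>t)$. Apply \eqref{eq:Breiman} to $U=\ind{\nu>N}Z_N$. For $\eps\in(0,1)$, Step 1 yields
$$
(1+\eps)^{-\alpha}\CC_2a_N-\eps^{-\alpha}e_N\le L^-\le L^+\le(1-\eps)^{-\alpha}\CC_2a_N+\eps^{-\alpha}e_N .
$$
In particular $L^+<\infty$. Letting $N\to\infty$ and then $\eps\to0$, we get
$$
\CC_2\limsup_N a_N\le L^-\le L^+\le\CC_2\liminf_N a_N .
$$
So $a=\lim a_N$ exists and is finite, and $t^\alpha\P(W_\nu>t)\to\CC_2a$. Set $\CC_1=\CC_2a/\E\nu$.

If $\alpha\ge1$, Jensen's inequality under $\P_\omega$ gives
$$
a_{N+1}=\E[Z_{N+1}^\alpha;\,\nu>N]\ge\E A^\alpha\,\E[(Z_N+1)^\alpha;\,\nu>N]\ge a_N ,
$$
so $a\ge a_1>0$. This completes the proof of Theorem~\ref{thm:main1}. The last step is needed only for the value of $\CC_1$, and for its positivity when $\alpha<1$.

\medskip
{\sc Step 3. The constant.}
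We compute $\lim\E Z_n^\alpha/n$ in two ways. Decomposing at the last zero before $n$ and using the elementary renewal theorem, we get
$$
\frac1n\,\E Z_n^\alpha=\frac1n\sum_{j<n}\P(Z_j=0)\,a_{n-j}\to\frac a{\E\nu}.
$$

Next, the geometric law with mean $y$ has generating function $g_y(s)=1/(1+y(1-s))$, and $g_A(s)\,g_y(g_A(s))=g_{A(1+y)}(s)$. By induction, $Z_n$ is geometric under $\P_\omega$ with mean $Y_n$, where $Y_0=0$ and $Y_{n+1}=A_n(1+Y_n)$. The variable $Y_n$ has the law of $A_0+A_0A_1+\dots+A_0\cdots A_{n-1}$, and these sums increase to $R_0-1$. Therefore
$$
\E Y_{n+1}^\alpha-\E Y_n^\alpha=\E[(1+Y_n)^\alpha-Y_n^\alpha]\to\E[R_0^\alpha-(R_0-1)^\alpha]=\alpha\rho\,\CC_2,
$$
by monotone convergence if $\alpha\ge1$ and by bounded convergence otherwise. Thus $\E Y_n^\alpha/n\to\alpha\rho\,\CC_2$. The moment of order $\alpha$ of the geometric law with mean $y$ is locally bounded in $y$, and is asymptotic to $\Gamma(1+\alpha)y^\alpha$ as $y\to\infty$. Hence $\E Z_n^\alpha/n\to\Gamma(1+\alpha)\alpha\rho\,\CC_2$. Comparing the two limits gives \eqref{eq:C1}. \qed

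\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

The reason for the failure is that the traps have length of order $\log n$. A walk that has passed $m$ by such a distance can still fall back into a trap and be to the left of $m$ at time $n$.

We work along a subsequence on which $b_n=O(\log n)$. Choose $x\in\Gamma_n$ with $vn-x\le b_n+1$, and put $m=\lceil vn-x\rceil$. Then $m\to\infty$, $m=O(\log n)$ and $x\sim vn$. So \eqref{eq:main1} would imply
\begin{equation}\label{eq:false}
\P(X_n<m)\sim2^\alpha\CC_1\,mn^{-\alpha}.
\end{equation}
Let $\ell=\lceil\kappa\log n\rceil$ with a small constant $\kappa>0$. Put $r=m+\ell$ and $B=\{T_r>n,\ X_n\ge m\}$. We will prove that
\begin{equation}\label{eq:two}
\P(T_r>n)\ge(2^\alpha\CC_1+o(1))\,rn^{-\alpha},\qquad \P(B)=o(n^{-\alpha}).
\end{equation}
Since $\P(X_n<m)\ge\P(T_r>n)-\P(B)$ and $\liminf r/m>1$, this contradicts \eqref{eq:false}.

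\medskip
{\sc Step 1. The first estimate in \eqref{eq:two}.}
Put $t=n/2$, so that $\P(T_r>n)\ge\P(W_r>t)$. As in \cite[Lemma 6.2]{BD}, the late immigrants of a cycle contribute little. Indeed,
$$
W_\nu-W_{\nu\wedge N}=\sum_{k\ge N}\ind{\nu>k}(W_{k+1}-W_k),
$$
where $W_{k+1}-W_k$ is independent of $\F_k$ and has the law of $W_1\le W_\nu$. The union bound used in \eqref{eq:union} shows that this sum exceeds $u>0$ with probability at most $Cu^{-\alpha}\sum_{k\ge N}k^{2\alpha}\gamma^k$. Given $\eps>0$, Proposition~\ref{prop:cycle} thus allows us to fix $N$ such that
$$
\P(W_{\nu\wedge N}>t)\ge(1-\eps)\,\CC_1\E\nu\;t^{-\alpha}\qquad\text{for large }t.
$$
Each of the events
$$
E_j=\big\{\nu_j\le r-N,\ W_{\nu_{j+1}\wedge(\nu_j+N)}-W_{\nu_j}>t\big\},\qquad 0\le j<r,
$$
implies $W_r>t$. Since the cycles are independent, $\P(E_i\cap E_j)\le\P(W_\nu>t)^2$ for $i\ne j$. Bonferroni's inequality and the elementary renewal theorem give
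\begin{align*}
\P(W_r>t)&\ge\P(W_{\nu\wedge N}>t)\sum_{j<r}\P(\nu_j\le r-N)-Cr^2t^{-2\alpha}\\
&\ge(1-\eps-o(1))\,\CC_1rt^{-\alpha}.
\end{align*}
As $\eps$ is arbitrary, the first estimate follows.

\medskip
{\sc Step 2. A local bound for $T_r$.}
Under $\P_\omega$ the crossing times $\tau_i=T_{i+1}-T_i$, $i\ge0$, are independent and odd. We have $\P_\omega(\tau_i=2k+1)=\omega_iQ^{2k}(i,i)$, where $Q$ is the kernel of the walk killed at $i+1$. This kernel is a self-adjoint contraction in the $L^2$ space of the reversible measure, so $Q^{2k}(i,i)$ is nonincreasing in $k$. For $u\ge8$ the interval $[u/2,u]$ contains at least $u/8$ odd integers, whence
$$
\sup_{l\ge u}\P_\omega(\tau_i=l)\le\frac8u\,\P_\omega(\tau_i\ge u/2).
$$
If $T_r=j>n$, then $\tau_i\ge u:=n/r$ for some $i<r$. For each such $i$, condition on the other crossing times, and then average over $\omega$. Under $\P$ each $\tau_i$ has the law of $1+2W_1$, and $W_1\le W_\nu$. Therefore
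\begin{equation}\label{eq:local}
\P(T_r=j)\le\frac{8r}u\,\P(1+2W_\nu\ge u/2)\le Cr^{2+\alpha}n^{-1-\alpha},\qquad j>n.
\end{equation}

{\sc Step 3. The second estimate in \eqref{eq:two}.}
On $B$ we have $m\le X_n<r$. From such a site the walk goes straight to $r$ with quenched probability at least $1/\Theta$, where $\Theta=\prod_{i=m}^{r-1}(1+A_i)$. Hence $\P_\omega(B)\le\Theta\,\P_\omega(n<T_r\le n+\ell)$. Let $p=\alpha+\delta$ and fix $\theta\in(\alpha/p,1)$. By Markov's inequality and \eqref{eq:local},
\begin{align*}
\P(B)&\le\P(\Theta>n^\theta)+n^\theta\,\P(n<T_r\le n+\ell)\\
&\le n^{-\theta p}\big(\E(1+A)^p\big)^\ell+C\ell\,r^{2+\alpha}n^{\theta-1-\alpha}.
\end{align*}
Both terms are $o(n^{-\alpha})$ once $\kappa\log\E(1+A)^p<\theta p-\alpha$. \qed

\end{document}
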